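# The Precup–Sommers theorem with integral coefficients, and its multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precup and Sommers proved that the complex direct image attached to an ad-nilpotent ideal contains only sheaves from the Springer correspondence. We prove an integral form of this theorem and show that it holds over a coefficient ring exactly when the bad primes are invertible. The dual statement, Brosnan's full support conjecture, holds with no condition on the primes. We also give a formula for all the multiplicities, in every Lie type and rank. Applications include a proof of the restriction conjecture of Liao, Precup and Shareshian.

## 1. Introduction

Let $G$ be a simply connected simple complex group, with maximal torus and Borel subgroup $T\subset B$. We use the usual notation $\mathfrak t,\mathfrak u\subset\mathfrak b\subset\mathfrak g$, $\Delta\subset\Phi^+\subset\Phi$, $W$, and $\mathcal B=G/B$. Parabolic subgroups contain $B$. Sheaves have coefficients in a commutative noetherian ring $\Lambda$ of finite global dimension.

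For a parabolic $P$ and a $P$-stable subspace $M\subset\mathfrak g$, put
$$E_{M,P}=\{(gP,x):g^{-1}x\in M\}\xrightarrow{\ \mu\ }\mathfrak g,\qquad K_{M,P}=R\mu_*\Lambda .$$
When $P=B$ we omit it and write $\mathcal B_x^M$ for the fibre over $x$. We set $\mathcal S_P=K_{\mathfrak u_P,P}$ and $\mathcal G_P=K_{\mathfrak p,P}$. Up to shift, $\mathcal S_B$ is the Springer sheaf.

An *ideal* is a $B$-stable subspace $I\subset\mathfrak u$. A *Hessenberg space* is a $B$-stable subspace $H\supset\mathfrak b$. They correspond under $H=I^\perp$. Over the regular semisimple set $\mathfrak g^{rs}$, the map $E_H\to\mathfrak g$ is smooth, and its fibres are paved by affine spaces [DPS]. The monodromy of $\mathcal L_H^j=R^{2j}\mu_*\Lambda|_{\mathfrak g^{rs}}$ factors through $W$ and is Tymoczko's dot action [BrC, BC].

### Previous results

Precup and Sommers [PS, Theorems 1.1 and 5.1] proved that, for $\Lambda=\mathbb C$, every simple summand of $K_I$ occurs in the Springer sheaf, and every summand of $K_H$ has full support. Earlier cases are due to Borho–MacPherson [BM], Bălibanu–Crooks [BC] and Xue [Xu]. Computing the multiplicities in general was left open [PS, Remark 3.9].

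The strongest later results I know of are the following.

* Brosnan, Hong and Lee [BHL] give a formula for the multiplicities when $H/\mathfrak b$ is the tangent space of a smooth Schubert variety; see also Trinh [Tr]. They verify by computer that this, with the methods of [PS], determines all multiplicities in rank at most 10. They also extend full support to nonlinear cones for $GL_n$, and show that this extension fails for $G_2$. Their coefficients have characteristic zero.
* Liao, Precup and Shareshian [LPS] conjecture a formula for the restriction of the dot action to any parabolic subgroup. They prove it for parabolic subgroups of type $A$.
* With modular coefficients the decomposition theorem is unavailable. Juteau, Mautner and Williamson [JMW, §4.3] describe the parity sheaves on the nilpotent cone of $GL_n$, and find non-perverse ones on minimal orbit closures at some bad primes. The type $A$ case of Theorem A follows quickly from their work, and we use it as an input.

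### New results

The *bad primes* are: none in type $A$; $2$ in types $B,C,D$; $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. The other primes are *good*.

**Theorem A.** *The following are equivalent.*

1. *Every bad prime is invertible in $\Lambda$.*
2. *For every ideal $I$, the complex $K_I$ is a direct summand of a finite sum of shifts of the complexes $\mathcal S_P$.*
3. *For every Hessenberg space $H$, we have $K_H[\dim\mathfrak g]\cong\bigoplus_j IC(\mathfrak g,\mathcal L^j_H)[-2j]$.*
4. *For the single ideal $I=[\mathfrak u,\mathfrak u]$, the complex $K_I$ is a direct sum of shifted perverse sheaves.*

For $\Lambda=\mathbb C$, each $\mathcal S_P$ is a summand of a shift of $\mathcal S_B$ [BM], so (2) and (3) recover the two theorems of [PS].

**Theorem B.** *For every $\Lambda$ and $H$, every nonzero direct summand of $K_H$ has nonzero stalk at every semisimple element. In particular it has full support.*

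To state the multiplicity formula, take $\Lambda=\mathbb C$ and write
$$K_I[\dim E_I]=\bigoplus_{\varphi\in\operatorname{Irr}W}IC_\varphi\otimes V^I_\varphi ,$$
with the Springer correspondence normalized as in [PS]. Put $c_I=\dim\mathfrak u/I$. As in [PS], define polynomials $f^I_\varphi$ by $f^I_\varphi(q^2)=q^{c_I}\sum_j\dim (V_\varphi^I)^jq^j$.

For nilpotent $x$, let $A(x)$ be the component group of $Z_G(x)$. The matrix of Green functions is
$$\mathbf Q_{\varphi,(x,\chi)}=\sum_j\big(\varphi\otimes\chi:H^{2j}(\mathcal B_x^{\mathfrak u})\big)q^j ,$$
where $(x,\chi)$ runs over the pairs in the Springer correspondence. It is triangular, invertible and independent of $I$, and it is known in all types by the Lusztig–Shoji algorithm.

Conjugate $x$ so that the neutral element $h$ of an $\mathfrak{sl}_2$-triple through $x$ is dominant in $\mathfrak t$. Put $\Phi_i=\{\gamma\in\Phi:\gamma(h)=i\}$. Each $a\in A(x)$ has a representative of finite order in $Z_G(x)\cap Z_G(h)$. Let $t_a\in T$ be a $Z_G(h)$-conjugate of that representative. For a $B$-stable subspace $M$ with set of roots $\Phi_M$, define
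$$\Psi^M_h=\sum_{w\in W}q^{\,|\Phi_{\ge1}\setminus w\Phi^+|-|\Phi_{\ge3}\setminus w\Phi_M|}\prod_{\alpha\in\Phi_0\cap w\Phi^+}\frac{1-qe^{\alpha}}{1-e^{\alpha}}\prod_{\gamma\in\Phi_2\setminus w\Phi_M}\frac{1-e^{-\gamma}}{1-qe^{-\gamma}} .$$
The denominators $1-e^\alpha$ cancel in the sum (§7), so $\Psi^M_h(t)\in\mathbb C(q)$ is defined for all $t\in T$.

**Theorem C.** *For every $B$-stable $M$, nilpotent $x$ and $a\in A(x)$,*
$$\sum_j\operatorname{tr}\big(a,H^{2j}(\mathcal B^M_x;\mathbb C)\big)q^j=\Psi^M_h(t_a).$$
*Consequently, for every ideal $I$ and every $\varphi\in\operatorname{Irr}W$,*
$$f^I_\varphi(q)=q^{c_I}\sum_{(x,\chi)}\frac{(\mathbf Q^{-1})_{(x,\chi),\varphi}}{|A(x)|}\sum_{a\in A(x)}\overline{\chi(a)}\,\Psi^I_h(t_a).$$
*This is also the graded multiplicity of $\varphi\otimes\mathrm{sgn}$ in the dot action for $H=I^\perp$.*

The formula involves cancellation, so it does not address the positivity conjectures of [BHL].

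Section 8 gives four applications: the conjecture of [LPS], an integral invariant cycle theorem, perversity of parity sheaves in good characteristic, and the Precup–Sommers theorem over base fields of any characteristic.

The main step towards Theorems A and B is that an endomorphism of $K_H$ which vanishes on one semisimple stalk is nilpotent (§3). This lets us lift decompositions of the Chow motive of the generic fibre. The localization argument there is in the spirit of Soergel and of Fiebig–Williamson [FW]. The transfer in §4 and the index obstruction in §6 adapt standard arguments about Chow motives over non-closed fields.

## 2. Preliminaries

For a family $\mathcal C$ of complexes, let $\langle\mathcal C\rangle$ be the class of direct summands of finite sums of shifts of its members. Write $\langle\mathcal S\rangle$ and $\langle\mathcal G\rangle$ for the classes generated by all $\mathcal S_P$ and by all $\mathcal G_P$. Let $\bar T=T/Z(G)$, a torus with character group $\mathbb Z\Phi$.

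**Fourier transform.** The suitably shifted Fourier–Sato transform is an autoequivalence of the category of conic constructible complexes on $\mathfrak g$. It is exact for the perverse t-structure, and it sends $K_{M,P}$ to a shift of $K_{M^\perp,P}$ [KS, §3.7 and Proposition 10.3.18]. In particular, $K_I\in\langle\mathcal S\rangle$ if and only if $K_{I^\perp}\in\langle\mathcal G\rangle$.

**Correspondences.** Let $E=E_{M,P}$ and $E'=E_{M',P'}$, with direct images $K$ and $K'$. Put $Z=E\times_{\mathfrak g}E'$. Adjunction and base change give
$$\operatorname{Hom}(K,K'[n])\cong H^{BM}_{2\dim E'-n}(Z;\Lambda).$$
This has an equivariant version, and it is compatible with change of coefficients and with restriction to open subsets of $\mathfrak g$. Composition corresponds to convolution; see [CG, §8.6] and [CH]. Over an open set where both maps to $\mathfrak g$ are smooth, a class acts on a stalk as the usual correspondence between the two fibres.

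**Lemma 2.1.**

(a) *The module $\operatorname{Hom}(K,K'[n])$ vanishes for odd $n$. It is free of finite rank, is spanned by classes of algebraic cycles, and is obtained from the case $\Lambda=\mathbb Z$ by extension of scalars.*

(b) *The module $\operatorname{Hom}^*_{\bar T}(K,K')$ is free over $H^*_{\bar T}(\mathrm{pt})$ and surjects onto $\operatorname{Hom}^*(K,K')$.*

*Proof.* A Schubert cell $C=BvP/P$ is a free orbit of a unipotent group normalized by $T$. Translating by this group identifies the part of $Z$ over $C$ with
$$C\times\{(gP',x):x\in vM\cap gM'\}.$$
Over each $vBv^{-1}$-orbit in $G/P'$, the second factor is a homogeneous vector bundle. Hence $Z$ is paved by $\bar T$-stable affine spaces. The closures of the cells give bases of ordinary and equivariant Borel–Moore homology. ∎

## 3. Nilpotence and full support

**Proposition 3.1.** *Let $\Lambda=k$ be any field, $H$ a Hessenberg space and $s\in\mathfrak g$ semisimple. If $f\in\operatorname{End}(K_H)$ acts as zero on $H^*(\mathcal B_s^H;k)$, then $f$ is nilpotent.*

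*Proof.* After conjugating, we may assume $s\in\mathfrak t$. Write $E=E_H$, $K=K_H$, and
$$S=H^*_{\bar T}(\mathrm{pt};k)=\operatorname{Sym}(\mathbb Z\Phi\otimes k),\qquad\delta=\prod_{\alpha>0}\alpha .$$
Every root belongs to a basis of $\mathbb Z\Phi$. So $\delta$ is a nonzero element of the domain $S$, whatever the characteristic of $k$.

By Lemma 2.1(b), $f$ lifts to an equivariant endomorphism $\tilde f$ of degree zero. Its stalk at $s$ is an endomorphism in $D^b_{\bar T}(\mathrm{pt})$ that vanishes on all cohomology objects, so it is nilpotent. Choose a power $\phi$ of $\tilde f$ with $\phi_s=0$. We show that $\phi=0$.

The translates of the big cell of $\mathcal B$ cover $E$ by $|W|$ open sets. Each is isomorphic to a representation of $\bar T$ whose nonzero weights are roots. Hence $E\setminus E^{\bar T}$ is covered by finitely many stable open sets, each carrying an invertible function whose weight is a root. That root vanishes in the equivariant cohomology of that open set. Therefore a power of $\delta$ vanishes in $H^*_{\bar T}(E\setminus E^{\bar T})$.

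Since $\mathfrak t\subset H$, we have $E^{\bar T}=\coprod_{w\in W}\{wB\}\times\mathfrak t$. Restriction to it gives a morphism
$$K\longrightarrow K':=k_{\mathfrak t}^{\oplus W}.$$
Its cone is $R\mu_*j_!k[1]$, where $j$ is the inclusion of $E\setminus E^{\bar T}$. This cone is killed by a power of $\delta$. So $K\to K'$ becomes an isomorphism once $\delta$ is inverted in all graded equivariant Hom modules.

The stalk functor at $s$ is $S$-linear. It is bijective on $\operatorname{Hom}^*_{\bar T}(K',K')=\operatorname{Mat}_{|W|}(S)$, and hence on $\operatorname{Hom}^*_{\bar T}(K,K)[\delta^{-1}]$. So $\phi$ is killed by a power of $\delta$. By the freeness in Lemma 2.1(b), $\phi=0$. ∎

**Proof of Theorem B.** A nonzero summand is the image of a nonzero idempotent $e\in\operatorname{End}(K_H)$. The $\Lambda$-module $e\operatorname{End}(K_H)$ is a nonzero direct summand of a finite free module. So $e$ stays nonzero after extension of scalars to some residue field $k$ of $\Lambda$. If the summand had zero stalk at a semisimple element, then $e\otimes k$ would be nilpotent by Proposition 3.1, which is impossible. Semisimple elements are dense, so the support is $\mathfrak g$. ∎

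## 4. Restriction and transfer

Fix $J\subset\Delta$, with parabolic subgroup $P=LU_P$ and Weyl group $W_J$. Put $B_L=B\cap L$ and ${}^JW=\{v\in W:v^{-1}\Phi_J^+\subset\Phi^+\}$. For a Hessenberg space $H$ and $v\in{}^JW$, put
$$H_v=vH\cap\mathfrak l,\qquad H^v=H_v\oplus\mathfrak u_P,\qquad d_v=|\{\gamma\in\Phi_H\cap\Phi^-:v\gamma>0\}|.$$
Since $L\cap vBv^{-1}=B_L$, the space $H_v$ is a Hessenberg space for $L$, and $H^v$ is one for $G$. For $y\in\mathfrak l$, let $\mathcal B^{H_v}_{L,y}\subset L/B_L$ be the corresponding Hessenberg variety.

We use Brosnan's motivic Białynicki-Birula theorem [Br, §3]. Let $\mathbb G_m$ act on a smooth projective scheme $X$ over a field, with fixed components $X_i$. Then the integral Chow motive of $X$ is $\bigoplus_i\mathsf M(X_i)(a_i)$, where $a_i$ is the number of positive tangent weights along $X_i$.

**Lemma 4.1.** *Let $F\supset\mathbb C$ be a field, and let $y\in\mathfrak l(F)$ be regular semisimple in $\mathfrak g$. Then, over $F$,*
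$$\mathsf M(\mathcal B_y^H)\cong\bigoplus_{v\in{}^JW}\mathsf M(\mathcal B^{H_v}_{L,y})(d_v).$$

*Proof.* Choose a dominant cocharacter with centralizer $L$. It fixes $y$, so it acts on $\mathcal B^H_y$. Its fixed locus on $\mathcal B$ is the disjoint union of the varieties $LvB/B\cong L/B_L$ for $v\in{}^JW$. The intersection of $LvB/B$ with $\mathcal B^H_y$ is $\mathcal B^{H_v}_{L,y}$.

At a fixed point $lvB$, the tangent space of $\mathcal B_y^H$ is the kernel of an equivariant surjection $\mathfrak g/lv\mathfrak b\to\mathfrak g/lvH$. So it has the same $\mathbb G_m$-weights as $vH/v\mathfrak b$. The positive weights come from the roots $\gamma\in\Phi_H\cap\Phi^-$ with $v\gamma\in\Phi^+\setminus\Phi_J$. There are $d_v$ of these, because $v^{-1}\Phi_J^+\subset\Phi^+$. ∎

**Proposition 4.2.** *If $\Lambda$ is a field in which $m=|W/W_J|$ is invertible, then $K_H\in\langle K_{H^v}:v\in{}^JW\rangle$.*

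*Proof.* Let $F=\mathbb C(\mathfrak g)$, let $\eta\in\mathfrak g(F)$ be the generic point, and put $X=\mathcal B_\eta^H$. The irreducible variety $Y=E_{\mathfrak p,P}$ is generically finite of degree $m$ over $\mathfrak g$. Put $F'=\mathbb C(Y)$.

Since $G\to G/P$ is Zariski locally trivial, the generic point of $Y$ is $(gP,\eta)$ with $g\in G(F')$. Let $y$ be the $\mathfrak l$-component of $g^{-1}\eta\in\mathfrak p(F')$. It is regular semisimple in $\mathfrak g$, so the orbit map $U_P\to y+\mathfrak u_P$ is an isomorphism. After changing $g$ by an element of $U_P(F')$, we have $g^{-1}\eta=y$. Thus $X_{F'}\cong\mathcal B^H_y$.

The $F'$-scheme $X_v=\mathcal B^{H_v}_{L,y}$ is the generic fibre of the natural map $E_{H^v}\to Y$. Viewed over $F$, it is therefore the generic fibre of $E_{H^v}\to\mathfrak g$.

Lemma 4.1 gives homogeneous cycles $a_v$ and $b_v$, of complementary degrees, on
$$X_{F'}\times_{F'}X_v=X\times_FX_v\qquad\text{and}\qquad X_v\times_{F'}X_{F'}=X_v\times_FX ,$$
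such that $\sum_v b_v\circ a_v$, composed over $F'$, is the diagonal of $X_{F'}$.

Now compose the same cycles as correspondences over $F$. The triple product used to compose them is $X\times_FX_v\times_FX$ in both cases. So the composite over $F$ is the pushforward of the composite over $F'$ along $(X\times_FX)_{F'}\to X\times_FX$. Hence, over $F$,
$$\sum_v b_v\circ a_v=m\,[\text{diagonal of }X].\tag{4.1}$$

The closures of these cycles in the fibre products over $\mathfrak g$ define morphisms
$$K_H\xrightarrow{\ a\ }\bigoplus_vK_{H^v}[n_v]\xrightarrow{\ b\ }K_H$$
for suitable integers $n_v$. The rational equivalence (4.1) spreads out over a dense open subset of $\mathfrak g^{rs}$. At a point of that subset, $ba$ acts on the stalk cohomology as $m$. By Proposition 3.1, $ba-m$ is nilpotent. So $ba$ is invertible. ∎

Taking $J=\emptyset$ and applying the Fourier transform gives
$$K_I\in\langle\mathcal S_B\rangle\quad\text{for every field }\Lambda\text{ in which }|W|\text{ is invertible.}\tag{4.2}$$
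This already contains [PS, Theorem 1.1]. Its proof used neither the decomposition theorem nor any classification.

## 5. Good primes

**Lemma 5.1.** *Suppose that all components of $J$ have type $A$, that $I\supset\mathfrak u_P$ is an ideal, and that $\Lambda$ is a field. Then $K_I\in\langle\mathcal S\rangle$.*

*Proof.* Write $I=I_L\oplus\mathfrak u_P$ with $I_L\subset\mathfrak l$. For each component of $J$, take the irreducible $L$-module whose highest weight is the fundamental weight of $G$ at an end node of that component. These modules define a homomorphism $L\to L'=\prod GL_{n_i}$. It identifies the nilpotent cones and the flag varieties of the two groups.

We work in the $L'$-equivariant derived category of the nilpotent cone $\mathcal N_L$. There are finitely many orbits. Each stabilizer is an extension of a product of general linear groups by a unipotent group. So equivariant local systems on orbits are trivial, and the orbits have no odd equivariant cohomology.

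Call a complex *even* if it and its Verdier dual have no odd cohomology sheaves. In this situation [JMW, Theorem 2.12] says that an indecomposable even complex is supported on the closure of one orbit, and is determined up to shift by that orbit.

The integral cohomology of nilpotent Hessenberg varieties is even and torsion-free [PS, Remark 3.7, based on DLP]. So the complex $K^L_{I_L}$, defined using $L$, is even. The complexes $\mathcal S^L_{P'}$, for $P'$ parabolic in $L$, are also even, because Spaltenstein varieties of type $A$ are paved by affine spaces (see [JMW, §4.3]). Every orbit in type $A$ is Richardson, so every orbit closure is the support of some $\mathcal S^L_{P'}$. It follows that each indecomposable summand of $K^L_{I_L}$ is a shift of a summand of some $\mathcal S^L_{P'}$.

Restrict the equivariance to $L$ and apply parabolic induction. That is, pull back to $\mathcal N_L+\mathfrak u_P$, pass to $G\times^P(\mathcal N_L+\mathfrak u_P)$, and push forward to $\mathfrak g$. By proper base change, this additive functor sends $K^L_{I_L}$ to $K_I$ and $\mathcal S^L_{P'}$ to $\mathcal S_{P'U_P}$. ∎

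**Proof of (1)⇒(2) in Theorem A.** Choose $J$ as follows.

| $\Phi$ | $A_n$ | $B_n,C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $J$ | $A_n$ | $A_{n-1}$ | $A_{n-1}$ | $A_5$ | $A_6$ | $A_7$ | $\emptyset$ | $\emptyset$ |
| $[W:W_J]$ | $1$ | $2^n$ | $2^{n-1}$ | $2^33^2$ | $2^63^2$ | $2^73^35$ | $2^73^2$ | $2^23$ |

Only bad primes divide the index. Each ideal $(H^v)^\perp$ contains $\mathfrak u_P$. So Proposition 4.2, the Fourier transform and Lemma 5.1 give $K_I\in\langle\mathcal S\rangle$ when $\Lambda=\mathbb F_\ell$ and $\ell$ is good.

For any $\Lambda$, let $R_\Lambda$ be the quotient of $\operatorname{End}(K_I)$ by the two-sided ideal spanned by all composites $K_I\to\mathcal S_P[n]\to K_I$. Then $K_I\in\langle\mathcal S\rangle$ if and only if $R_\Lambda=0$.

By Lemma 2.1(a), $R_{\mathbb Z}$ is a finitely generated abelian group and $R_\Lambda=R_{\mathbb Z}\otimes\Lambda$. We have shown that $R_{\mathbb Z}\otimes\mathbb F_\ell=0$ for all good $\ell$. So $R_{\mathbb Z}$ is finite, and only bad primes divide its order. Under (1), $R_\Lambda=0$. ∎

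**Proof of (2)⇒(3)⇒(4).** By the Fourier transform, (2) gives $K_H\in\langle\mathcal G\rangle$. The maps $E_{\mathfrak p,P}\to\mathfrak g$ are small, so
$$\mathcal G_P[\dim\mathfrak g]=IC(\mathfrak g,\Lambda[W/W_P]).$$
Hence $K_H$ is a retract of a finite sum $\bigoplus_iA_i[-i]$, where each $A_i$ is the intermediate extension of a local system on $\mathfrak g^{rs}$.

Then ${}^p\!H^i(K_H)$ is a retract of $A_i$, so it is the intermediate extension of its restriction to $\mathfrak g^{rs}$. The composite
$${}^p\!H^i(K_H)[-i]\to A_i[-i]\to K_H$$
induces the identity on ${}^p\!H^i$. The sum of these composites is therefore an isomorphism, which proves (3). The Fourier transform gives (3)⇒(4). ∎

## 6. Bad primes

Fix a bad prime $\ell$, and let $\operatorname{ht}$ denote the height of a root.

**Lemma 6.1.** *There are a field $k$ of characteristic $\ell$ and an additive map $\tau:\mathbb Z\Phi\to k$ such that:*

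(a) *$\tau(\gamma)\ne0$ for every root $\gamma$;*

(b) *for every $w\in W$, some root $\gamma$ has $\tau(\gamma)=1$ and $\operatorname{ht}(w^{-1}\gamma)\le-2$.*

*Proof.* Choose a subdiagram $J$ as in the table below. Let $\theta$ be the highest root of $\Phi_J$, and let $\beta\in J$ be the simple root with coefficient $\ell$ in $\theta$. By Borel–de Siebenthal, the roots of $\Phi_J$ whose $\beta$-coefficient is divisible by $\ell$ form a subsystem $\Phi'$ with base $(J\setminus\{\beta\})\cup\{-\theta\}$.

| $\ell$ | $\Phi$ | $J$ | $1+\operatorname{ht}\theta$ | $\Phi'$ |
|---|---|---|---|---|
| 2 | $B_n,C_n,F_4$ | $B_2$ | 4 | $2A_1$ |
| 2 | $G_2$ | $G_2$ | 6 | $2A_1$ |
| 2 | $D_n,E_n$ | $D_4$ | 6 | $4A_1$ |
| 3 | $G_2$ | $G_2$ | 6 | $A_2$ |
| 3 | $F_4$ | $F_4$ | 12 | $2A_2$ |
| 3 | $E_n$ | $E_6$ | 12 | $3A_2$ |
| 5 | $E_8$ | $E_8$ | 30 | $2A_4$ |

Set $\tau=1$ on $J\setminus\{\beta\}$, and send the other simple roots to independent indeterminates over $\mathbb F_\ell$. Since $\ell$ divides $1+\operatorname{ht}\theta$, we have $\tau(-\theta)=1$. So on $\Phi'$, the map $\tau$ is the height function of $\Phi'$ modulo $\ell$. Every component of $\Phi'$ has type $A_{\ell-1}$.

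(a) Suppose $\tau(\gamma)=0$. Then every coefficient of $\gamma$ outside $J\setminus\{\beta\}$ is divisible by $\ell$, and so is the sum of the remaining coefficients. There are three cases.

* Suppose $\ell=2$ and $|J|=2$. Then $\gamma\in2\mathbb Z\Phi$, which is impossible.
* Suppose $J=D_4$. Then $\gamma$ is congruent modulo $2\mathbb Z\Phi$ to zero or to a sum of two orthogonal roots. Normalize roots to have square length $2$. Then $(\gamma,\gamma)\equiv0\pmod4$, a contradiction.
* Suppose $\ell$ is odd. Then $\gamma\in\Phi_J$. This needs checking only for $E_6\subset E_7\subset E_8$, where it holds because the added node has coefficient $2$ in the highest root of $E_8$, and $1$ in that of $E_7$. Hence $\gamma\in\Phi'$. But heights in $A_{\ell-1}$ are nonzero modulo $\ell$.

(b) Suppose the assertion fails for $w$. Take a component of $\Phi'$, with simple roots $\gamma_1,\dots,\gamma_{\ell-1}$ in order, and put $\gamma_0=-\sum_{i\ge1}\gamma_i$. Then $\tau(\gamma_i)=1$ for all $i\in\mathbb Z/\ell$. Choose integers $p_i$, for $i\in\mathbb Z/\ell$, with
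$$p_i-p_{i-1}=\operatorname{ht}(w^{-1}\gamma_i)\ge-1 .$$
The $p_i$ are distinct, because every proper nonempty cyclically consecutive sum of the $\gamma_i$ is a root.

Go round the cycle from the largest $p_i$ to the smallest. Each step descends by at most one, so every intermediate integer is visited. Since the $p_i$ are distinct, this arc contains all $\ell$ indices, and the $p_i$ are $\ell$ consecutive integers. So all $\ell-1$ steps of the arc equal $-1$. Thus $\ell-1$ of the $\gamma_i$ lie in $-w\Delta$, and they generate the root lattice of the component.

It follows that $\mathbb Z\Phi'$ is spanned by part of the basis $w\Delta$. So $\mathbb Z\Phi/\mathbb Z\Phi'$ is torsion-free. But $\beta$ has order $\ell$ in this quotient, a contradiction. ∎

Now let
$$H=[\mathfrak u,\mathfrak u]^\perp=\mathfrak b\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_{-\alpha},$$
and put $X=\mathcal B^H_s$ with $s\in\mathfrak g^{rs}$. This is the toric variety of the Weyl chambers [DPS]. In particular, it is connected of dimension $r=|\Delta|$.

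**Proposition 6.2.** *For every $\sigma\in H^{2r}(\mathcal B;\mathbb Z)$, the integer $\int_X\sigma$ is divisible by $\ell$.*

*Proof.* The variety $X$ is the zero locus of a transverse section of $G\times^B(\mathfrak g/H)$, so its class is the Euler class of this bundle. Lift $\sigma$ to $H^{2r}_{\bar T}(\mathcal B;\mathbb Z)$, and let $\sigma_w$ be its restriction to $wB$. Let an additional $\mathbb C^\times$ scale the fibres of the bundle with weight $-z$. The localization formula gives
$$\int_X\sigma=\sum_{w\in W}\sigma_w\,\frac{\prod_{\operatorname{ht}(w^{-1}\gamma)\le-2}(\gamma-z)}{\prod_{\operatorname{ht}(w^{-1}\gamma)<0}\gamma}$$
in $\operatorname{Sym}(\mathbb Z\Phi)[z,\delta^{-1}]$, where the products are over roots. By Lemma 6.1(a), the map $\tau$ and the assignment $z\mapsto1$ define a homomorphism from this ring to $k$. By Lemma 6.1(b), it kills every term on the right. ∎

**Proof of (4)⇒(1).** We first show that every $f\in\operatorname{End}(K_H)$ acts on $H^*(X;\Lambda)$ with trace in $\ell\Lambda$. By Lemma 2.1(a), we may assume that $f$ is the class of an algebraic cycle $\Gamma$ on $E_H\times_{\mathfrak g}E_H$.

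Over $\mathfrak g^{rs}$ this fibre product is smooth, and $\Gamma$ has codimension $r$. Its pullback to the diagonal lies in $CH^r(E_H|_{\mathfrak g^{rs}})$. It is therefore the restriction of some
$$\sigma\in CH^r(E_H)=CH^r(\mathcal B).$$
Since $X$ has no odd cohomology, the Lefschetz formula says that the trace of $f$ is $\int_X\sigma$. This is divisible by $\ell$ by Proposition 6.2.

If (4) holds, then by the Fourier transform $K_H$ is the sum of its shifted perverse cohomology sheaves. The projector onto the one in degree $\dim\mathfrak g$ acts on $H^*(X;\Lambda)$ as the projector onto $H^0(X;\Lambda)=\Lambda$. Its trace is $1$, so $1\in\ell\Lambda$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

The method is Hirzebruch's computation of the $\chi_y$-genus of a zero locus, carried out equivariantly. Euler characteristics of the same varieties appear in work of Heckman–Opdam and Reeder on Hecke algebras.

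Put $G_0=Z_G(h)$, $B_0=B\cap G_0$ and $\mathcal B_0=G_0/B_0$. Let $W_0$ be the Weyl group of $G_0$, and let $W^0=\{v:v^{-1}\Phi_0^+\subset\Phi^+\}$. After conjugating $x$ and the representative of $a$ by $G_0$, we may assume that $t=t_a$ fixes $x$ and represents $a$.

Let $\mathfrak g_2$ be the $2$-eigenspace of $\operatorname{ad}h$. For $v\in W^0$, put
$$U_v=vM\cap\mathfrak g_2,\qquad X_v=\{gB_0\in\mathcal B_0:g^{-1}x\in U_v\}.$$
Let $n(w)$ be the exponent of $q$ in the definition of $\Psi_h^M$. It is constant on each coset $W_0v$. For $v\in W^0$, its first term is the length of $v$.

We use two known facts.

* As $A(x)$-modules,
$$H^*(\mathcal B^M_x)\cong\bigoplus_{v\in W^0}H^{*-2n(v)}(X_v)\tag{7.1}$$
by [PS, Proposition 3.3 and Corollary 3.6].
* Each $X_v$ is smooth and projective, possibly empty, and its cohomology is spanned by algebraic cycles [DLP; see PS, Remark 3.7].

For a vector bundle $\mathcal V$, write $\lambda_{-q}\mathcal V=\sum_p(-q)^p[\bigwedge^p\mathcal V]$. By the second fact, the cohomology of $X_v$ has only Hodge types $(j,j)$. Therefore
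$$\sum_j\operatorname{tr}(t,H^{2j}(X_v))q^j=\operatorname{tr}\big(t,\chi(X_v,\lambda_{-q}\Omega_{X_v})\big),\tag{7.2}$$
where $\chi(X_v,-)$ is the equivariant coherent Euler characteristic.

The element $x$ defines a $t$-invariant section of $\mathcal E=G_0\times^{B_0}(\mathfrak g_2/U_v)$ with zero locus $X_v$. This section is transverse because $[\mathfrak g_0,x]=\mathfrak g_2$. By the conormal sequence and the Koszul resolution, (7.2) is the trace of $t$ on
$$\chi\Big(\mathcal B_0,\ \frac{\lambda_{-q}\Omega_{\mathcal B_0}\cdot\lambda_{-1}\mathcal E^*}{\lambda_{-q}\mathcal E^*}\Big),\tag{7.3}$$
expanded as a power series in $q$. This also holds when $X_v$ is empty, since the Koszul complex is then exact.

Although $T$ need not preserve $X_v$, every bundle in (7.3) is $T$-equivariant. So we can compute (7.3) as a series of characters of $T$ and then evaluate at $t$.

Let $u\in W_0$ and $w=uv$. At the fixed point $uB_0$, the cotangent weights are $u\Phi_0^+=\Phi_0\cap w\Phi^+$, and the weights of $\mathcal E$ are $\Phi_2\setminus w\Phi_M$. By the Atiyah–Bott formula, (7.3) equals
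$$\sum_{w\in W_0v}\ \prod_{\alpha\in\Phi_0\cap w\Phi^+}\frac{1-qe^\alpha}{1-e^\alpha}\prod_{\gamma\in\Phi_2\setminus w\Phi_M}\frac{1-e^{-\gamma}}{1-qe^{-\gamma}} .$$
After multiplication by the $W_0$-invariant element $\prod_{\gamma\in\Phi_2}(1-qe^{-\gamma})$, this is a Laurent polynomial, by Weyl's character formula. So it can be evaluated at any point of $T$, and evaluation commutes with expansion in $q$. Multiplying by $q^{n(v)}$, summing over $v$ and using (7.1) proves the first formula.

For the second, [PS, (4.7)] states that for every pair $(x,\chi)$ in the Springer correspondence,
$$q^{c_I}\sum_j\big(\chi:H^{2j}(\mathcal B_x^I)\big)q^j=\sum_\varphi f^I_\varphi\,\mathbf Q_{\varphi,(x,\chi)} .$$
Compute the left side from the first formula by character orthogonality, and invert $\mathbf Q$. The assertion about the dot action follows from [PS, Proposition 5.2]. ∎

**Example.** In type $B_2$, take $h=(2,0)$ and $\Phi_M=\{\epsilon_1,\epsilon_1+\epsilon_2\}$. Put $y=e^{\epsilon_2}$ and $z=e^{-\epsilon_1}$. The coset of $v=1$ contributes
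$$\frac{(1-qy)(1-zy)}{(1-y)(1-qzy)}+\frac{(1-qy^{-1})(1-zy^{-1})}{(1-y^{-1})(1-qzy^{-1})}.$$
This equals $2$ at $z=1$ and $0$ at $y=z=-1$. Indeed, $X_1$ consists of two points exchanged by $A(x)$.

## 8. Applications

Let $s\in\mathfrak t$ be regular. The first corollary uses the notation of §4. After tensoring with $\mathbb C$, it is Conjecture 1.3 of [LPS].

**Corollary 8.1.** *For every $H$ and every $J\subset\Delta$, there is an isomorphism of $\mathbb Z[W_J]$-modules*
$$H^{2j}(\mathcal B_s^H;\mathbb Z)\cong\bigoplus_{v\in{}^JW}H^{2(j-d_v)}(\mathcal B^{H_v}_{L,s};\mathbb Z).$$

*Proof.* Apply Lemma 4.1 to the generic point of $\mathfrak l$. The mutually inverse correspondences spread out over a dense open set $V\subset\mathfrak l\cap\mathfrak g^{rs}$. They give an isomorphism between the corresponding local systems on $V$.

Over $V$, the Grothendieck–Springer $W$-cover is induced from the connected $W_J$-cover for $L$. So on both sides the monodromy is the dot action composed with the same surjection $\pi_1(V)\to W_J$. ∎

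The next statement was known with coefficients in a field of characteristic zero [BrC, AHMMS, BC]. Over $\mathbb Z$, it was known for the Peterson variety of type $A$ [AZ].

**Corollary 8.2.** *Suppose the bad primes are invertible in $\Lambda$. Let $x$ be regular with semisimple part in $\mathfrak t$, and let $W_x\subset W$ be the stabilizer of that semisimple part. Then there is an isomorphism of graded rings*
$$H^*(\mathcal B_x^H;\Lambda)\cong H^*(\mathcal B_s^H;\Lambda)^{W_x}.$$

*Proof.* Let $j:\mathfrak g^{rs}\to\mathfrak g^{reg}$ be the inclusion. Consider the complexes $\mathcal F$ for which all the maps
$$\mathcal H^i\mathcal F|_{\mathfrak g^{reg}}\to R^0j_*(\mathcal H^i\mathcal F|_{\mathfrak g^{rs}})$$
are isomorphisms. This class is closed under shifts, finite sums and summands. It contains $\mathcal G_P$, because over $\mathfrak g^{reg}$ the map $E_{\mathfrak p,P}\to\mathfrak g$ is finite with smooth source. So it contains $K_H\in\langle\mathcal G\rangle$.

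Over $\mathfrak g^{reg}$, the smooth variety $E_{\mathfrak b}$ equals $\mathfrak g^{reg}\times_{\mathfrak t/W}\mathfrak t$. Hence the image in $W$ of the local monodromy group at $x$ is conjugate to $W_x$. Now take stalks at $x$. The maps above respect cup products. ∎

**Corollary 8.3.** *Let $k$ be a field of good characteristic, and let $\pi:G\times^P\mathfrak g_{\ge2}\to\overline{\mathcal O}$ be the Jacobson–Morozov resolution of any nilpotent orbit closure. In the $G$-equivariant derived category, every indecomposable summand of $R\pi_*k$ is a shifted perverse sheaf. In particular the parity sheaf $\mathcal E(\mathcal O,k)$, that is, the indecomposable summand of $R\pi_*k[\dim\mathcal O]$ with support $\overline{\mathcal O}$, is perverse.*

*Proof.* Put $I=\mathfrak g_{\ge2}$. The map $E_I\to E_{I,P}$ is a $P/B$-bundle, and some Schubert class has degree one on its fibres. So $R\pi_*k=K_{I,P}$ is a summand of $K_I$. By Theorem A it lies in $\langle\mathcal S\rangle$.

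The torsion primes of the simply connected group $G$ are bad, so $H^*(BG;k)$ is even. By Lemma 2.1(a), the spectral sequence computing $G$-equivariant Hom modules from ordinary ones degenerates. Thus the inclusion and the retraction lift to equivariant morphisms. Their composite is invertible, since forgetting equivariance detects isomorphisms.

Each $\mathcal S_{P'}$ is a shifted perverse sheaf, by semismallness [BM]. The Krull–Schmidt theorem finishes the proof. ∎

**Corollary 8.4.** *Consider any simple algebraic group over an algebraically closed field of characteristic $p>0$, possibly bad. Let $I\subset\mathfrak u$ be spanned by the root spaces of an upper order ideal of $\Phi^+$. With étale $\mathbb Q_\ell$-coefficients, $\ell\ne p$, the complex $K_I$ is a direct summand of a sum of shifts of the Springer sheaf.*

*Proof.* Using the Chevalley form, $E_I$ and $E_{\mathfrak u}$ have smooth models over $\mathbb Z$ that are proper over $\mathfrak g_{\mathbb Z}$. The pavings in Lemma 2.1 are defined over $\mathbb Q$. So the Chow groups of the fibre products over $\mathbb Q$ map isomorphically to the Borel–Moore homology of their complex points.

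Hence (4.2), with $\Lambda=\mathbb Q$, writes the diagonal of $E_I$ as $\sum_i b_i\circ a_i$. Here $a_i$ and $b_i$ are Chow correspondences between $E_I$ and $E_{\mathfrak u}$ over $\mathfrak g_{\mathbb Q}$, with rational coefficients.

Composition is built from exterior products, the refined Gysin map of the diagonal of the middle factor, and proper pushforward. All three commute with specialization [Fu, §20.3]. So the identity specializes to characteristic $p$. Its $\ell$-adic realization [CH] is the required retraction. ∎
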